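\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pl}{\mathrm{Pl}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

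\title[Irreducible representations of plactic monoids]{Extremal tails and the irreducible representations of plactic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple modules over the plactic algebra of every rank and every Lie type, over an uncountable algebraically closed field. For the monoid of Lascoux and Sch\"utzenberger, a classification was previously available up to rank three. The simple modules form families indexed by the Weyl group, each parametrised by a torus, and they are obtained by placing crystal elements between two semi-infinite extremal words. We deduce that a plactic algebra has finitely many minimal prime ideals and a locally nilpotent Jacobson radical.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Pl_n$ be the plactic monoid of rank $n$, that is, the set of semistandard tableaux in the letters $1,\ldots,n$, multiplied by Schensted insertion \cite{LS}. It is a basic tool in the representation theory of $\mathrm{U}(n)$, but its own irreducible representations are poorly understood. Most of them are infinite-dimensional, and the monoid is far from being cancellative.

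Ced\'o and Okni\'nski \cite{CO} began the structure theory of the algebra $\kk[\Pl_n]$. They showed that it is semiprimitive for $n\leq3$ and not semiprime for $n\geq4$. For $n=3$, Kubat and Okni\'nski \cite{KO} found the two minimal primes and classified the simple modules when $\kk$ is uncountable and algebraically closed. For $n=4$, Ced\'o, Kubat and Okni\'nski \cite{CKO} constructed enough simple modules to compute the congruence on $\Pl_4$ defined by the Jacobson radical. To our knowledge, the classification problem has remained open for every $n\geq4$. We solve it under the same hypothesis on $\kk$.

\begin{theorem*}[see Theorem~\ref{thm:typeA}]
The simple $\kk[\Pl_n]$-modules are classified by the words in $1,\ldots,n$ without repeated letters, with a nonzero scalar attached to each maximal increasing run.
\end{theorem*}

The proof works in every Lie type. The plactic monoid of a compact Lie group $K$, introduced by Littelmann \cite{Lit96}, is the union $M$ of the irreducible crystals $\cB(\lambda)$, with the product induced by the tensor product. Put $A=\kk[M]$, and write $b(\nu)\in M$ for the extremal element of weight $\nu$. Given $w$ in the Weyl group $W$, let $J(w)=\{j\mid w\alpha_j>0\}$, let $\bP^{J(w)}$ be the lattice of weights orthogonal to the $\alpha_j$ with $j\in J(w)$, and put
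\[
 \lambda=\sum_{i\notin J(w)}\varpi_i,\qquad p=b(w\lambda).
\]
For a character $\chi:\bP^{J(w)}\to\kk^\times$, define a linear form on $A$ by
\begin{equation}\label{eq:psi}
 \psi_{w,\chi}(x)=
 \begin{cases}
  \chi(\eta)&\text{if $\eta\in\bP^{J(w)}$ and $p^nxp^n=b(w(2n\lambda+\eta))$ for $n\gg0$},\\
  0&\text{if there is no such $\eta$},
 \end{cases}
\end{equation}
for $x\in M$, and let $V(w,\chi)=A/\{a\mid\psi_{w,\chi}(Aa)=0\}$.

\begin{theorem*}[see Theorems~\ref{thm:main} and~\ref{thm:primes}]
The modules $V(w,\chi)$ are simple, and every simple $A$-module is isomorphic to exactly one of them. The weight-graded prime ideals of $A$ are in bijection with $W$. There are finitely many minimal primes, and the Jacobson radical is their intersection.
\end{theorem*}

The guiding idea comes from Sims and Yuncken \cite{SY}. They observe that the letters of a Cartan word are ordered by weight, so that every semi-infinite Cartan word has a constant extremal tail. This is why the orbits of their crystal groupoid are indexed by $W$, with lattices as isotropy groups. In their algebra a word that is not Cartan is zero, whereas in $M$ it is straightened. We show that extremal tails survive the straightening: a long product of elements of weight $\nu$, taken from a finite set, is a power of $b(\nu)$ up to bounded ends. The words placed between two such tails then multiply as in the plactic monoid of a Levi subgroup.

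We also borrow from elsewhere. The passage to a Levi subgroup imitates the description of Jacquet modules by a strongly positive element \cite{BK}. The operators $e_i^{\max}$ are treated as Pitman transforms, as in \cite{BBO}. Our embedding of $A$ in a tensor product of Toeplitz algebras is modelled on Soibelman's representation at $q=0$ \cite{MY}. The weights $w\lambda$ above are Steinberg's \cite{Ste}, and the cones of Section~\ref{sec:classification} should be compared with Reading's intersections of shards \cite{Rea}.

\medskip

Section~\ref{sec:monoid} introduces $A$ and shows that it acts with some finite-rank operators on each simple module. Section~\ref{sec:tails} treats extremal tails. In Section~\ref{sec:classification} we attach a convex cone of weights to each simple module and prove the classification. Section~\ref{sec:typeA} returns to $\Pl_n$.

\subsection*{Conventions and notation}

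The set $\NN$ contains $0$, and $t_+=\max(t,0)$. Modules are left modules. The field $\kk$ is uncountable and algebraically closed, of any characteristic. For a $\kk$-algebra of countable dimension, the endomorphisms of a simple module are then scalars, and the Jacobson radical is nil \cite{Ami}.

\section{The plactic algebra}\label{sec:monoid}

\subsection{Finite crystals}

Let $K$ be a compact connected Lie group with simply connected derived subgroup. This class contains $\mathrm{U}(n)$ and is closed under passage to Levi subgroups. Let $\bP$ be the weight lattice, $\bP^+$ the set of dominant weights, and $(\alpha_i)_{i\in\Delta}$ the simple roots. We abbreviate $\nu_i=\langle\nu,\alpha_i^\vee\rangle$ for a weight $\nu$, and choose $\varpi_i\in\bP$ dual to the simple coroots. For $J\subseteq\Delta$, put
\[
 \bP^J=\{\nu\in\bP\mid\nu_j=0\text{ for all }j\in J\}.
\]

See \cite{HK} for crystals. We write $e_i,f_i$ for the Kashiwara operators, and $\varepsilon_i(x),\varphi_i(x)$ for the number of times they can be applied to $x$. Thus $\varphi_i(x)-\varepsilon_i(x)=\wt(x)_i$. Put $e_i^{\max}(x)=e_i^{\varepsilon_i(x)}(x)$. The tensor rule gives
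\begin{equation}\label{eq:tensor}
\begin{aligned}
 \varepsilon_i(x\otimes y)&=\varepsilon_i(x)+(\varepsilon_i(y)-\varphi_i(x))_+,\\
 \varphi_i(x\otimes y)&=\varphi_i(y)+(\varphi_i(x)-\varepsilon_i(y))_+,\\
 e_i^{\max}(x\otimes y)&=e_i^{\max}(x)\otimes e_i^{(\varepsilon_i(y)-\varphi_i(x))_+}(y).
\end{aligned}
\end{equation}

\begin{definition}
The \emph{plactic monoid} of $K$ is $M=\bigsqcup_{\lambda\in\bP^+}\cB(\lambda)$. The product $xy$ is the image of $x\otimes y$ under the unique isomorphism from its connected component to some $\cB(\lambda)$. The \emph{plactic algebra} $A=\kk[M]$ is graded by $\bP$.
\end{definition}

Multiplication commutes with the Kashiwara operators, so \eqref{eq:tensor} also holds for products in $M$.

For $\nu\in W\lambda$ with $\lambda\in\bP^+$, let $b(\nu)$ be the unique element of weight $\nu$ in $\cB(\lambda)$. We have
\begin{equation}\label{eq:extremal}
 \varepsilon_i(b(\nu))=(-\nu_i)_+,\quad \varphi_i(b(\nu))=(\nu_i)_+,\quad
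 e_i^{\max}b(\nu)=b(s_i\nu)\ \text{ if }\nu_i\leq0,
\end{equation}
and
\begin{equation}\label{eq:chamber}
 b(\nu)b(\nu')=b(\nu+\nu')\quad\text{if $\nu,\nu'$ lie in a common closed Weyl chamber.}
\end{equation}
For $\eta\in\bP^\Delta$, the element $b(\eta)$ is a central unit.

Let $K_J$ be the Levi subgroup with simple roots indexed by $J$. It has the same weight lattice, and we use the notation $M_J$, $A_J$, $b_J(\nu)$ for it. Forgetting the operators $e_i,f_i$ with $i\notin J$ gives a homomorphism $\res:M\to M_J$. By \eqref{eq:extremal} we have $\res(b(\nu))=b_J(\nu)$. Since its image is a union of components, $\res$ is surjective.

Fix a reduced expression $s_{i_1}\cdots s_{i_N}$ for the longest element of $W$. For $x\in M$, put
\begin{equation}\label{eq:coordinates}
 x^{(0)}=x,\qquad x^{(k)}=e_{i_k}^{\max}(x^{(k-1)}),\qquad m_k(x)=\varphi_{i_k}(x^{(k-1)}).
\end{equation}
Then $x^{(N)}$ is the highest-weight element in the component of $x$; see \cite{Lit98}. The element $x^{(k-1)}$ is determined by $x^{(k)}$ and $m_k(x)$, which specify its $i_k$-string and its position there. Hence $x$ is determined by $m_1(x),\ldots,m_N(x)$ and $\wt(x^{(N)})$. We call these the \emph{coordinates} of $x$.

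\subsection{Toeplitz modules}

Let $J\subseteq\Delta$ and let $\chi$ be a character of $\bP^J$. Let $T_J(\chi)$ have basis $t_\mu$, for $\mu\in\sum_{j\in J}\NN\varpi_j$, and put $t_{\mu-\eta}=\chi(\eta)t_\mu$ for $\eta\in\bP^J$. By \eqref{eq:tensor}, the formula
\[
 x\,t_\mu=\begin{cases}t_{\mu-\wt(x)}&\text{if $\varphi_j(x)\leq\mu_j$ for all $j\in J$},\\0&\text{otherwise}\end{cases}
\]
defines an action of $M$, which factors through $M_J$. The module is simple. Indeed, if $\mu$ is coordinatewise maximal in the support of a vector $v$, then $b(\mu)v$ is a nonzero multiple of $t_0$, while $b(-\mu')t_0=t_{\mu'}$ for every basis vector $t_{\mu'}$.

Let $\cD\subseteq A$ be spanned by the differences $x-y$ with $\wt(x)=\wt(y)$ and $\varphi_i(x)=\varphi_i(y)$ for all $i$. By \eqref{eq:tensor}, it is a graded ideal.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item[(a)] A simple module annihilated by $\cD$ is isomorphic to some $T_J(\chi)$.
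\item[(b)] Every element of $\cD$ of degree $0$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $h_i=b(\varpi_i)$ and $l_i=b(-\varpi_i)$. Then $h_il_i=1$, since this is a highest-weight element of weight $0$. Modulo $\cD$, the elements $h_i,l_i$ commute with $h_j,l_j$ for $j\neq i$, and each $x\in M$ equals $b(\eta)\prod_il_i^{\varepsilon_i(x)}h_i^{\varphi_i(x)}$ for some $\eta\in\bP^\Delta$.

Let $V$ be simple with $\cD V=0$, and let $J$ be the set of $j$ for which $h_j$ is not injective on $V$. For $i\notin J$, the operator $h_i$ is invertible with inverse $l_i$, so it is central and hence scalar. These scalars, together with the action of $\bP^\Delta$, define a character $\chi$ of $\bP^J$. For $j\in J$, the vectors killed by a power of $h_j$ form a nonzero submodule. So the $h_j$ with $j\in J$ are commuting locally nilpotent operators, and they kill a common vector $v\neq0$. Now $t_\mu\mapsto\prod_{j\in J}l_j^{\mu_j}v$ is a nonzero map $T_J(\chi)\to V$.

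(b) For $\mathbf m\in\NN^\Delta$, let $M[\mathbf m]$ be the set of $x$ of weight $0$ with $(\varphi_i(x))_i=\mathbf m$. Take $x_1,\ldots,x_{N+1}\in M[\mathbf m]$, and put $x=x_1\cdots x_{N+1}$. For $k\leq N$ and any $y\in M$ we have
\[
 \varphi_i(yx_k)\geq\mathbf m_i=\varepsilon_i(x_{k+1}\cdots x_{N+1}).
\]
Define $y_0=1$ and $y_k=e_{i_k}^{\max}(y_{k-1}x_k)$. By \eqref{eq:tensor} and induction on $k\leq N$,
\[
 x^{(k)}=y_kx_{k+1}\cdots x_{N+1},\qquad m_k(x)=\varphi_{i_k}(y_{k-1}x_k).
\]
So the coordinates of $x$ do not depend on $x_{N+1}$, and neither does $x$. Writing $\cD[\mathbf m]$ for the span of the differences of elements of $M[\mathbf m]$, we get $\cD[\mathbf m]^{N+1}=0$.

We have $\cD[\mathbf m]\cD[\mathbf m']\subseteq\cD[\max(\mathbf m,\mathbf m')]$. An element of $\cD$ of degree $0$ lies in $\bigoplus_{\mathbf m\in\Lambda}\cD[\mathbf m]$ for some finite set $\Lambda$ closed under coordinatewise maxima. Listing $\Lambda$ from the top down gives a finite chain of ideals in this algebra with nilpotent factors $\cD[\mathbf m]$.
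\end{proof}

\begin{example}
For $K=\mathrm{SU}(2)$, the monoid $M$ is the bicyclic monoid $\langle h,l\mid hl=1\rangle$ and $\cD=0$. Its simple modules are the shift module $T_\Delta$ and the one-dimensional modules $T_\emptyset(\chi)$. These two families will correspond to the two elements of $W$.
\end{example}

\subsection{Operators of finite rank}

Let $\cT$ be the algebra of $\NN\times\NN$ matrices over $\kk$ which have finitely many nonzero diagonals, each eventually constant. The matrix units $E_{m,m'}$ span an ideal $M_\infty(\kk)$, with quotient $\kk[t^{\pm1}]$.

\begin{proposition}\label{prop:series}
There are graded ideals $A=I_0\supseteq I_1\supseteq\cdots\supseteq I_{N+1}=0$ such that, for each $a\in I_k$, the right ideal $aA$ satisfies a polynomial identity modulo $I_{k+1}$.
\end{proposition}

\begin{proof}
Fix $i\in\Delta$. For $m\in\NN$ and $x\in M$, put
\[
 m\cdot x=\varphi_i(x)+(m-\varepsilon_i(x))_+,\qquad x|_m=e_i^{(\varepsilon_i(x)-m)_+}(x).
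\]
With $h=b(m\varpi_i)$, this says that $\varphi_i(h\otimes x)=m\cdot x$ and $e_i^{\max}(h\otimes x)=h\otimes x|_m$. Bracketing $h\otimes x\otimes y$ in two ways gives
\[
 m\cdot(xy)=(m\cdot x)\cdot y,\qquad (xy)|_m=x|_m\;y|_{m\cdot x}.
\]
For large $m$ we have $x|_m=x$ and $m\cdot x=m+\wt(x)_i$. We therefore obtain a homomorphism
\[
 \delta_i:A\to\cT\otimes A,\qquad\delta_i(x)=\sum_{m\in\NN}E_{m,m\cdot x}\otimes x|_m.
\]
With $c=(\varepsilon_i(x)-m)_+$ we have $m\cdot x-m=\wt(x)_i+c$ and $\wt(x|_m)=\wt(x)+c\alpha_i$. So $\delta_i$ is graded if $E_{m,m'}\otimes y$ is given the degree $(m'-m)\alpha_i+s_i\wt(y)$.

Apply $\delta_{i_1},\ldots,\delta_{i_N}$ in turn to the last tensor leg, followed by the weight map $A\to\kk[\bP]$. The result is a homomorphism
\[
 \pi:A\to\cT^{\otimes N}\otimes\kk[\bP].
\]
Row $(0,\ldots,0)$ of $\pi(x)$ has a single nonzero entry. It lies in column $(m_1(x),\ldots,m_N(x))$ and is the group element $\wt(x^{(N)})$. As $x$ is determined by its coordinates, $\pi$ is injective.

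Let $\cI_k$ be spanned by the elementary tensors having at least $k$ legs in $M_\infty(\kk)$, and put $I_k=\pi^{-1}(\cI_k)$. These ideals are graded. The quotient $\cI_k/\cI_{k+1}$ is a finite direct sum of algebras of finitely supported matrices over commutative rings. For $a\in I_k$, the image of $aA$ is supported in the rows which support the image of $a$. If there are $d$ such rows, this image satisfies $\mathrm{St}_{2d}(X_1,\ldots,X_{2d})X_{2d+1}=0$ by the Amitsur--Levitzki theorem, where $\mathrm{St}_{2d}$ is the standard polynomial.
\end{proof}

\begin{corollary}\label{cor:finite_rank}
Let $V$ be a simple module, and let $k$ be maximal with $I_kV\neq0$. Then $I(V):=I_k$ acts on $V$ by operators of finite rank.
\end{corollary}

\begin{proof}
Let $a\in I_k$, and let $E\subseteq aV$ have finite dimension $d$. By the density theorem, every endomorphism of $E$ is the restriction of an element of $aA$. So $M_d(\kk)$ satisfies a polynomial identity which depends only on $a$. This bounds $d$.
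\end{proof}

\section{Extremal tails}\label{sec:tails}

In this section we fix a weight $\nu$ and use the following notation:
\begin{equation}\label{eq:setup}
 \nu=w\lambda,\qquad J=\{j\mid\lambda_j=0\},\qquad p=b(\nu)\in M,\qquad z=b_J(\lambda)\in M_J.
\end{equation}
Here $\lambda$ is dominant and $w$ has minimal length, which means that $J\subseteq J(w)$. The element $z$ is a central unit of $M_J$.

\subsection{Long words are almost extremal}

A \emph{Cartan word} is an element of the component of highest weight $\mu^1+\cdots+\mu^n$ in $\cB(\mu^1)\otimes\cdots\otimes\cB(\mu^n)$. Every element of $\cB(\mu^1+\cdots+\mu^n)$ is the product in $M$ of the letters of a Cartan word. Consecutive letters of a Cartan word again form a Cartan word.

\begin{lemma}[{\cite[Corollary 4.2]{SY}}]\label{lem:SY}
If $x\otimes y\in\cB(\lambda)\otimes\cB(\lambda)$ is a Cartan word, then either $x=y$, or $\wt(y)-\wt(x)$ is a nonzero sum of simple roots.
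\end{lemma}

\begin{proposition}\label{prop:long}
Let $S\subset M$ be a finite set of elements of weight $\nu$. There are $c\in\NN$ and a finite set $Y\subset M$ such that every product of $n\geq c$ elements of $S$ equals $yp^{n-c}y'$ for some $y,y'\in Y$.
\end{proposition}

\begin{proof}
Let $\cB$ be a finite union of components of $M$ which contains $S$. Say that a family of words $x_1\otimes\cdots\otimes x_n$ in $\cB$, of varying lengths, has \emph{slope} $\mu$ if $\wt(x_1\cdots x_k)-k\mu$ is bounded, uniformly over the words and over $k\leq n$. For such a family, \eqref{eq:tensor} gives
\[
 \varepsilon_i(x_1\cdots x_k)=\max_{l\leq k}\big(\varepsilon_i(x_l)-\wt(x_1\cdots x_{l-1})_i\big)=k(-\mu_i)_++O(1).
\]
It also shows that $e_i^{\max}$ commutes with taking the first $k$ letters. So $e_i^{\max}$ takes a family of slope $\mu$ to one of slope $\mu+(-\mu_i)_+\alpha_i=\wt(e_i^{\max}b(\mu))$. The words in $S$ have slope $\nu$, and after the $N$ steps of \eqref{eq:coordinates} they have slope $\lambda$. Hence any product $x$ of $n$ elements of $S$ lies in $\cB(n\lambda+\gamma)$, with $\gamma$ in a finite set independent of $n$.

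Each $\gamma$ that occurs satisfies $\gamma_j\geq0$ for $j\in J$. We may therefore choose $d$ so that all the weights $d\lambda+\gamma$ are dominant. For $n\geq d$, write $x$ as a Cartan word
\[
 x=u_1\cdots u_{n-d}\,u,\qquad u_k\in\cB(\lambda),\quad u\in\cB(d\lambda+\gamma).
\]
For a $W$-invariant inner product we have $(\nu,\nu-\wt(u_k))\geq0$, with equality only if $u_k=p$. The sum of these numbers is $(\nu,\wt(u)-d\nu)$, which is bounded. So only a bounded number of the $u_k$ differ from $p$. By Lemma~\ref{lem:SY}, those equal to $p$ are consecutive. The result follows.
\end{proof}

\subsection{Words between two tails}

The next result describes what remains of $x$ in the bi-infinite word $\cdots pp\,x\,pp\cdots$. Throughout, the meaning of $n\gg0$ may depend on the elements involved.

\begin{proposition}\label{prop:tau}
There is a map $\tau:M\to M_J$, equal to $\res$ when $\nu$ is dominant, with the following properties.
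\begin{enumerate}
\item[(a)] $\tau(px)=\tau(xp)=z\tau(x)$, and $\tau(xp^ny)=z^n\tau(x)\tau(y)$ for $n\gg0$.
\item[(b)] $\tau(x)=\tau(y)$ if and only if $p^nxp^n=p^nyp^n$ for $n\gg0$.
\item[(c)] Every element of $M_J$ has the form $z^{-n}\tau(x)$ with $n\in\NN$, $x\in M$.
\item[(d)] For $\mu\in\bP$ we have $\tau(b(n\nu+w\mu))=z^nb_J(\mu)$ for $n\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ``if'' part of (b) follows from (a). We prove the rest by induction on the length of $w$.

For $w=e$ and $\tau=\res$, only (b) needs proof. Suppose that $\res(x)=\res(y)$. A single monomial $\mathbf e$ in the $e_j$, $j\in J$, takes $x$ and $y$ to elements $x'$ and $y'$ of equal weight which are killed by all these $e_j$. Since $\varepsilon_j(p)=\varphi_j(p)=0$ for $j\in J$, we have $\mathbf e(p^nx)=p^nx'$ and $\mathbf e(p^ny)=p^ny'$. For $n\gg0$ both are highest-weight elements by \eqref{eq:tensor}, so they are equal. Hence $p^nx=p^ny$.

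Now let $s_iw<w$. Then $\nu_i<0$, and $s_iw$ is the minimal element taking $\lambda$ to $s_i\nu$. Let $q=b(s_i\nu)$ and let $\tau'$ be the map for $s_i\nu$. By \eqref{eq:tensor}, the sets
\[
 M^-=\{x\mid\varphi_i(x)=0\},\qquad M^+=\{x\mid\varepsilon_i(x)=0\}
\]
are submonoids, and $e_i^{\max}$ restricts to an isomorphism of monoids $\sigma:M^-\to M^+$. It takes $p$ to $q$. For any $x\in M$ we have $xp^n\in M^-$ and $q^nx\in M^+$ when $n\gg0$. Define
\[
 \tau(x)=z^{-n}\tau'(\sigma(xp^n))\qquad\text{whenever }xp^n\in M^-.
\]
By (a) for $\tau'$, this is independent of $n$, and $\tau(px)=\tau(xp)=z\tau(x)$.

Given $x$ and $y$, fix $m$ with $xp^m,yp^m\in M^-$. For $n\gg0$,
\[
 \tau(xp^{m+n}y)=z^{-m}\tau'\big(\sigma(xp^m)\,q^n\,\sigma(yp^m)\big)=z^{m+n}\tau(x)\tau(y),
\]
which completes (a). If $\tau(x)=\tau(y)$, then $q^n\sigma(xp^m)q^n=q^n\sigma(yp^m)q^n$ for $n\gg0$, and applying $\sigma^{-1}$ gives (b). Part (c) follows from $\tau(\sigma^{-1}(q^nx))=z^n\tau'(x)$. Finally, for $n\gg0$ the element $b(n\nu+w\mu)$ lies in $M^-$ and is taken by $\sigma$ to $b(ns_i\nu+s_iw\mu)$. This gives (d).
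\end{proof}

We fix such a map and extend it linearly to $\tau:A\to A_J$. Parts (a) and (d) give $\tau(1)=1$. Applying (b) to $px$ and $xp$, we see that for every $a\in A$,
\begin{equation}\label{eq:commute}
 p^nap^n\text{ commutes with }p\quad\text{for }n\gg0.
\end{equation}

\subsection{The tail of a simple module}

\begin{definition}
For a simple module $V$, let $\Sigma(V)$ be the set of $\nu\in\bP$ such that $b(\nu)$ has a nonzero eigenvalue on $V$.
\end{definition}

\begin{proposition}\label{prop:eigenvalue}
If some $a\in A$ of degree $\nu$ has a nonzero eigenvalue on $V$, then $\nu\in\Sigma(V)$.
\end{proposition}

\begin{proof}
Let $v$ be a corresponding eigenvector, and apply Proposition~\ref{prop:long} to the support of $a$. Then for every $n\in\NN$,
\begin{equation}\label{eq:span}
 v\in\operatorname{span}\{yp^ny'v\mid y,y'\in Y\}.
\end{equation}
As $Y$ is finite, there is $y_0\in Y$ such that no power of $p$ kills $y_0v$. By \eqref{eq:commute}, we can choose $m$ so that $p^my_0yp^m$ commutes with $p$ for every $y\in Y$. Let $E$ be the span of the vectors $p^my_0yp^my'v$ with $y,y'\in Y$. Put $d=\dim E$ and $v'=p^my_0v$.

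By \eqref{eq:span} with exponent $m+n$, we can write $v'=p^nu_n$ with $u_n\in E$, for each $n$. Take a nontrivial relation $\sum_{n=0}^dc_nu_n=0$. Applying $p^d$ gives $\sum_nc_np^{d-n}v'=0$. Thus $\kk[p]v'$ is finite-dimensional, and $p$ is not nilpotent on it.
\end{proof}

Let $\nu\in\Sigma(V)$, let $\zeta\neq0$ be an eigenvalue of $p$, and put $V_\nu=\ker(p-\zeta)$. By \eqref{eq:commute}, for $a\in A$ we have $p^naV_\nu\subseteq V_\nu$ when $n\gg0$. Since $V=AV_\nu$, the sequence $\zeta^{-n}p^nv$ is eventually constant for every $v\in V$. Its limit defines a projection
\[
 \Pi_\nu:V\to V_\nu,
\]
and $p$ is locally nilpotent on $\ker\Pi_\nu$. In particular $\zeta$ is unique.

\begin{theorem}\label{thm:tail}
The formula
\begin{equation}\label{eq:action}
 (z^{-n}\tau(x))\,u=\zeta^{-n}\,\Pi_\nu(xu),\qquad x\in M,\ u\in V_\nu,
\end{equation}
makes $V_\nu$ an $A_J$-module. On isomorphism classes, $V\mapsto V_\nu$ is a bijection from the simple $A$-modules with $\nu\in\Sigma(V)$ to the simple $A_J$-modules. If $\nu$ is dominant, its inverse is pullback along $\res$.
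\end{theorem}

\begin{proof}
The letters (a)--(c) refer to Proposition~\ref{prop:tau}. If $z^{-n}\tau(x)=z^{-m}\tau(y)$, then $\tau(xp^m)=\tau(yp^n)$, and (b) gives $\Pi_\nu(xp^mu)=\Pi_\nu(yp^nu)$. So \eqref{eq:action} is well defined, and by (c) it covers all of $M_J$. It is an action because, for $n\gg0$, the element $\tau(x)\tau(y)=z^{-n}\tau(xp^ny)$ sends $u$ to
\[
 \zeta^{-n}\Pi_\nu(xp^nyu)=\Pi_\nu(x\,\Pi_\nu(yu)).
\]
The module is simple because $\Pi_\nu(Au)=V_\nu$ for $u\neq0$.

Let $u\in V_\nu$ and $\xi\in V_\nu^*$ be nonzero, and put $\psi(a)=\xi(\tau(a)u)=\xi(\Pi_\nu(au))$. As $V$ is simple, $au=0$ if and only if $\psi(Aa)=0$. Hence
\begin{equation}\label{eq:GNS}
 V\cong A/\{a\mid\psi(Aa)=0\},
\end{equation}
so $V_\nu$ determines $V$.

Conversely, let $U$ be a simple $A_J$-module, and let $\zeta$ be the scalar by which $z$ acts. Fix $0\neq u\in U$, put $V=A/\{a\mid\tau(Aa)u=0\}$, and let $v$ be the class of $1$. Then $v\neq0$, and $pv=\zeta v$ by (a). We claim that
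\begin{equation}\label{eq:claim}
 \tau(a)u=0\quad\Longrightarrow\quad p^nav=0\ \text{ for }n\gg0.
\end{equation}
Indeed, take $n$ such that $c=p^nap^n$ commutes with $p$. For any $y\in A$ and $m\gg0$,
\[
 z^m\tau(yc)=\tau(ycp^m)=\tau(yp^mc)=z^m\tau(y)\tau(c).
\]
Since $\tau(c)u=0$, we get $\tau(Ac)u=0$. Thus $cv=0$, which proves the claim.

Suppose that $av\neq0$. Then $\tau(ya)u\neq0$ for some $y\in A$. By (c) and the simplicity of $U$, there is $y'\in A$ with $\tau(y')\tau(ya)u=u$. For $m\gg0$, the element $a'=\zeta^{-m}y'p^mya$ satisfies $\tau(a'-1)u=0$. By \eqref{eq:claim}, $p^na'v=\zeta^nv$ for $n\gg0$. Hence $v\in Aav$, and $V$ is simple. By \eqref{eq:claim} again, $\tau(a)u\mapsto\Pi_\nu(av)$ is a well-defined nonzero map of $A_J$-modules $U\to V_\nu$, and so an isomorphism.

If $\nu$ is dominant, the pullback of $U$ is simple, $p$ acts on it by $\zeta$, and \eqref{eq:action} returns $U$.
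\end{proof}

\section{Classification of the simple modules}\label{sec:classification}

\subsection{The cone of a simple module}

Put $\bP_\RR=\bP\otimes\RR$ and
\[
 F_J=\{\mu\in\bP_\RR\mid\mu_j=0\text{ for }j\in J,\ \mu_i>0\text{ for }i\notin J\}.
\]
The sets $wF_J$ with $J\subseteq J(w)$ partition $\bP_\RR$. We call them \emph{faces}, and always label a face by this unique pair $(w,J)$. The span of $wF_J$ is $w\bP^J_\RR$. By the \emph{tangent cone} of a set $C$ at $\nu$, we mean the set of $\mu$ such that $\nu+t\mu\in C$ for all small $t>0$.

From now on, $V$ is a simple $A$-module.

\begin{lemma}\label{lem:cone}
The set $\Sigma(V)$ consists of the lattice points of a closed union of faces $C(V)\subseteq\bP_\RR$. For $\nu\in\Sigma(V)$, with the notation \eqref{eq:setup}:
\begin{enumerate}
\item[(a)] if $\nu'\in\bP$ lies in the closure of $wF_J$, then $b(\nu')$ acts on $V_\nu$ by a nonzero scalar;
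\item[(b)] the tangent cone of $C(V)$ at $\nu$ is $w\,C(V_\nu)$, where $C(V_\nu)$ is formed for the group $K_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $\nu'=w\eta$ with $\eta\in\bP^J$ dominant. By \eqref{eq:chamber}, $b(\nu')$ commutes with $p$ and $b(\nu')p^n=b(n\nu+w\eta)$. So $b(\nu')$ preserves $V_\nu$, and by Proposition~\ref{prop:tau}(d) it acts there as the central unit $b_J(\eta)$. This proves (a), and with it the first assertion.

Let $\mu\in\bP$. For $n\gg0$, the weights $\nu$ and $n\nu+w\mu$ lie in a common closed chamber, so $b(n\nu+w\mu)$ commutes with $p$. Their product $b((n+1)\nu+w\mu)$ is therefore locally nilpotent on $\ker\Pi_\nu$, and it acts on $V_\nu$ as $\zeta^{n+1}b_J(\mu)$. Thus $(n+1)\nu+w\mu\in\Sigma(V)$ if and only if $\mu\in\Sigma(V_\nu)$. Both cones in (b) are finite unions of closed rational cones, so they coincide.
\end{proof}

\begin{lemma}\label{lem:trace}
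Let $\nu,\nu'\in\Sigma(V)$, and let $I\subseteq I(V)$ be a graded ideal with $IV\neq0$. There are $x\in M$ and a homogeneous $a\in I$ such that, for all sufficiently large $n$ and $m$, the finite-rank operator
\begin{equation}\label{eq:loop}
 b(\nu)^n\,x\,b(\nu')^m\,a
\end{equation}
has nonzero trace and has its image in $V_\nu$.
\end{lemma}

\begin{proof}
By simplicity, there is $x\in M$ with $R=\Pi_\nu x\Pi_{\nu'}\neq0$. By Corollary~\ref{cor:finite_rank} and the density theorem, some $a_0\in I$ acts as a rank-one operator $\xi(\,\cdot\,)v$. For $y,y'\in A$ we have $\tr(Rya_0y')=\xi(y'Ryv)$, and by simplicity this is nonzero for suitable $y,y'$. So $\tr(Ra)\neq0$ for some homogeneous $a\in I$.

Since $a$ has finite rank, $b(\nu')^ma$ is a nonzero multiple of $\Pi_{\nu'}a$ for all large $m$. Likewise $b(\nu)^nx\Pi_{\nu'}a$ is a nonzero multiple of $Ra$ for all large $n$.
\end{proof}

\begin{corollary}\label{cor:convex}
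The cone $C(V)$ is convex.
\end{corollary}

\begin{proof}
The operator \eqref{eq:loop} has a nonzero eigenvalue. By Proposition~\ref{prop:eigenvalue}, its degree $n\nu+m\nu'+\wt(x)+\deg(a)$ lies in $C(V)$. As $C(V)$ is a closed cone, it contains all positive combinations of $\nu$ and $\nu'$. Rational points are dense in $C(V)$, so the result follows.
\end{proof}

\begin{proposition}\label{prop:linear}
We have $C(T_J(\chi))=\bP^J_\RR$. Conversely, if $C(V)$ is a linear subspace, then $V\cong T_J(\chi)$ for some $J$ and $\chi$.
\end{proposition}

\begin{proof}
For $\eta\in\bP^J$, the element $b(\eta)$ acts on $T_J(\chi)$ by $\chi(\eta)$. The module is graded by the torsion-free group $\bP/\bP^J$, so no other $b(\nu)$ has a nonzero eigenvalue.

Suppose that $X=C(V)$ is a subspace. By Lemma~\ref{lem:D}(a), it suffices to show that $\cD V=0$. If not, the graded ideal $I=\cD\,I(V)$ satisfies $IV\neq0$. Choose a lattice point $\nu$ in a face $F$ which is open in $X$, and apply Lemma~\ref{lem:trace} with $\nu'=-\nu$. Taking $n=m$, Proposition~\ref{prop:eigenvalue} shows that $\gamma=\wt(x)+\deg(a)$ lies in $X$. Hence $d\nu-\gamma\in F$ for some $d\in\NN$. By Lemma~\ref{lem:cone}(a), for large $n$ the element
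\[
 b(d\nu-\gamma)\,b(\nu)^n\,x\,b(-\nu)^{n+d}\,a
\]
has nonzero trace on $V$. But it lies in $\cD$ and has degree $0$, which contradicts Lemma~\ref{lem:D}(b).
\end{proof}

\subsection{The Weyl group element}

Call a face a \emph{top face} of $V$ if it lies in $C(V)$ and has the same dimension as $C(V)$. A module may have many top faces. The next result singles out one of them.

\begin{proposition}\label{prop:sink}
There is exactly one $w\in W$ such that $wF_{J(w)}$ is a top face of $V$.
\end{proposition}

\begin{proof}
Let $X$ be the span of $C(V)$. We first prove:
\begin{itemize}
\item[$(*)$] if $wF_J$ is a top face and $J\subseteq J'\subseteq J(w)$, then the tangent cone of $C(V)$ along $wF_{J'}$ is $X$.
\end{itemize}
Take a lattice point $\nu'\in wF_{J'}$. By Lemma~\ref{lem:cone}(b), the cone of the $A_{J'}$-module $V_{\nu'}$ contains $F_J$. The points of $F_J$ are dominant for $K_{J'}$. By the last statement of Theorem~\ref{thm:tail}, applied to $K_{J'}$, the module $V_{\nu'}$ is pulled back from $A_J$. So $b_{J'}(\eta)$ acts on it by a nonzero scalar for every $\eta\in\bP^J$. The tangent cone therefore contains $w\bP^J_\RR=X$, which proves $(*)$.

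Join two top faces by an edge when their closures share a face $G$ of codimension one in $X$. By Corollary~\ref{cor:convex}, this finite graph is connected.

Consider an edge, and write $G=wF_{J'}$. The tangent cone of $C(V)$ along $G$ is $X$. By Lemma~\ref{lem:cone}(b) and Proposition~\ref{prop:linear} for $K_{J'}$, we have $X=w\bP^J_\RR$, where $J=J'\setminus\{i\}$ for some $i\in J'$. So one end of the edge is $wF_J$, and we orient the edge away from that end.

Since $J'\subseteq J(w)$, the positive roots orthogonal to $G$ are the images under $w$ of the positive roots of $K_{J'}$. Consequently:
\begin{itemize}
\item[$(**)$] every positive root which is orthogonal to $G$ but not to $X$ is positive on the source of the edge and negative on its target.
\end{itemize}
No other positive root changes sign across $G$. Thus the number of positive roots which are negative on a face increases along each edge, and there are no directed cycles.

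By $(*)$, the edges leaving a top face $wF_J$ correspond exactly to the elements $i\in J(w)\setminus J$. So we must show that the graph has a unique sink.

Consider two edges leaving $wF_J$, given by $i\neq i'$, and put $J'=J\cup\{i,i'\}$. By $(*)$, the top faces whose closures contain $wF_{J'}$ surround it in $X$. They correspond to the sectors of an arrangement of lines in the plane $X/w\bP^{J'}_\RR$. The positive roots defining these lines are images under $w$ of positive roots of $K_{J'}$, so they are positive on $wF_J$. By $(**)$, both routes from $wF_J$ to the opposite sector are directed paths.

We have shown that any two edges with a common source extend to directed paths with a common end. By Newman's lemma \cite{New}, a finite connected acyclic graph with this property has exactly one sink.
\end{proof}

\begin{theorem}\label{thm:main}
The modules $V(w,\chi)$, for $w\in W$ and $\chi$ a character of $\bP^{J(w)}$, are simple. Every simple $A$-module is isomorphic to exactly one of them, and their annihilators are pairwise distinct.
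\end{theorem}

\begin{proof}
Fix $w$, and put $J=J(w)$, $\lambda=\sum_{i\notin J}\varpi_i$ and $\nu=w\lambda$. This agrees with \eqref{eq:setup}. By Theorem~\ref{thm:tail}, there is a unique simple module $V$ with $V_\nu\cong T_J(\chi)$. Distinct characters give distinct modules, since $\chi$ records the action of the central units $b_J(\eta)$.

We identify $V$ using \eqref{eq:GNS}, with $u=t_0$ and $\xi$ the coefficient of $t_0$. For $y\in M_J$, the number $\xi(yt_0)$ is nonzero exactly when $y$ is a lowest-weight element with weight $\eta\in\bP^J$. This means that $y=b_J(\eta)$, and the number is then $\chi(\eta)$. By Proposition~\ref{prop:tau} and \eqref{eq:chamber}, we have $\tau(x)=b_J(\eta)$ if and only if $p^nxp^n=b(w(2n\lambda+\eta))$ for $n\gg0$. So $\psi$ is the form \eqref{eq:psi}, and $V\cong V(w,\chi)$.

Now let $V$ be any simple module. By Proposition~\ref{prop:linear} for $K_J$, we have $V\cong V(w,\chi)$ for some $\chi$ if and only if $\nu\in C(V)$ and $C(V_\nu)=\bP^J_\RR$. By Lemma~\ref{lem:cone}(b) and convexity, this says that $wF_J$ is a top face of $V$. By Proposition~\ref{prop:sink}, that holds for exactly one $w$.

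Finally, by Corollary~\ref{cor:finite_rank} and density, the image of $A$ in $\operatorname{End}(V)$ contains an operator of rank one, and so has a minimal left ideal. Every faithful simple module of the image is isomorphic to that left ideal. So $V$ is determined by its annihilator.
\end{proof}

\begin{example}
For $K=\mathrm{SU}(3)$ there are six families, with $0,1,1,1,1$ and $2$ parameters. Those indexed by $e$, $s_1s_2$, $s_2s_1$ and the longest element consist of Toeplitz modules. The family for $s_1$ is obtained from $T_\Delta$ by changing the action of one of the three generators in $\cB(\varpi_1)$. Namely, on the vectors $t_\mu$ with $\mu_2=0$, the middle generator $b(s_1\varpi_1)$ now acts by a scalar $\zeta\neq0$ instead of by $0$. The diagram automorphism gives the family for $s_2$. Compare \cite{KO}.
\end{example}

\subsection{Prime ideals}

Let $Q_w$ be the largest graded ideal which annihilates $V(w,\chi)$. It does not depend on $\chi$. Indeed, characters of $\bP^{J(w)}$ extend to $\bP$, so by \eqref{eq:psi} the modules with a given $w$ differ by automorphisms $x\mapsto\theta(\wt(x))x$, with $\theta$ a character of $\bP$.

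\begin{theorem}\label{thm:primes}
\begin{enumerate}
\item[(a)] Every prime ideal of $A$ is an intersection of primitive ideals.
\item[(b)] The map $w\mapsto Q_w$ is a bijection from $W$ to the set of graded prime ideals of $A$.
\item[(c)] There are at most $|W|$ minimal primes. The Jacobson radical of $A$ is their intersection, and is locally nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $Q$ be prime, and let $k$ be maximal with $I_k\not\subseteq Q$. The Jacobson radical of $A/Q$ is nil. If it is nonzero, then by primeness it contains a nonzero element in the image of $I_k$. By Proposition~\ref{prop:series}, this element generates a nil right ideal $R\neq0$ of $A/Q$ which satisfies a polynomial identity.

The algebra $R/\{x\in R\mid xR=0\}$ is semiprime, because $xRxR=0$ implies $xR=0$ in the prime ring $A/Q$. A semiprime algebra with a polynomial identity has no nonzero nil ideal \cite[\S1.6]{Row}. So $R^2=0$, a contradiction.

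(b) For a grading by a lattice, the largest graded ideal inside a prime ideal is prime. So each $Q_w$ is prime. By (a) and Theorem~\ref{thm:main}, any graded prime is an intersection of some of the finitely many $Q_w$, and hence equals one of them.

It remains to recover $w$ from $Q_w$. Let $V=V(w,\chi)$. The ideals $I_k$ are graded, so $Q_w$ determines $I(V)$. It therefore determines the set $\Gamma$ of degrees of those homogeneous elements of $I(V)$ which are not nilpotent on $V$. Such elements have finite rank, so $\Gamma\subseteq C(V)$ by Proposition~\ref{prop:eigenvalue}. Lemma~\ref{lem:trace} with $\nu'=0$ shows that $C(V)$ is the closed cone generated by $\Gamma$. This cone determines $w$ by Proposition~\ref{prop:sink}.

(c) Minimal primes are graded, by the first sentence of the proof of (b). By (a), the Jacobson radical equals the prime radical, which is locally nilpotent in any ring.
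\end{proof}

\begin{remark}
We have not determined the inclusions among the $Q_w$, nor whether the radical is nilpotent.
\end{remark}

\section{The plactic monoid of Lascoux and Sch\"utzenberger}\label{sec:typeA}

For $S\subseteq\{1,\ldots,n\}$, let $\Pl_S$ be the plactic monoid on the ordered alphabet $S$, and let $z_S$ be the column containing all of $S$. This element is central \cite{LS}. If $S\neq\emptyset$, then $\Pl_S$ is isomorphic to the submonoid of the plactic monoid of $\mathrm{U}(|S|)$ formed by the $\cB(\lambda)$ with $\lambda$ a partition, and $z_S$ corresponds to the determinant; see \cite[Chapter 8]{BS}. The choice of tensor convention does not matter here, since reversing the alphabet identifies $\Pl_S$ with its opposite. Therefore
\begin{equation}\label{eq:localise}
 \kk[\Pl_S][z_S^{-1}]\ \text{ is the plactic algebra of }\mathrm{U}(|S|).
\end{equation}

\begin{theorem}\label{thm:typeA}
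The isomorphism classes of simple $\kk[\Pl_n]$-modules are in bijection with the pairs $(u,\chi)$, where $u$ is a possibly empty word in $1,\ldots,n$ without repeated letters, and $\chi$ assigns an element of $\kk^\times$ to each maximal increasing run of $u$. Each simple module is determined by its annihilator.

The prime ideals which are graded by content are in bijection with the words $u$, and every prime is an intersection of primitive ideals. In particular, $\kk[\Pl_n]$ has finitely many minimal primes, and its Jacobson radical is locally nilpotent.
\end{theorem}

\begin{proof}
Let $Q$ be a prime ideal, and let $S$ be the set of letters which do not belong to $Q$. The defining relations preserve content, so the quotient of $\kk[\Pl_n]$ by the other letters is $\kk[\Pl_S]$.

Since $Q$ is prime, some word outside $Q$ contains all the letters of $S$ as a decreasing subsequence. By Schensted's theorem, the first column of its tableau is $z_S$, so $z_S\notin Q$. Conversely, an ideal which does not contain $z_S$ contains no letter of $S$. Hence the primes with a given set $S$ correspond to the primes of the central localisation $\kk[\Pl_S][z_S^{-1}]$, and graded primes correspond to graded primes. The same holds for simple modules, since $z_S$ acts on them by a nonzero scalar.

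The empty set contributes one prime and one simple module. For $S\neq\emptyset$, apply Theorems~\ref{thm:main} and~\ref{thm:primes} to \eqref{eq:localise}. A Weyl group element $w$ is then an ordering $u$ of $S$, and $J(w)$ is its set of ascents. The lattice $\bP^{J(w)}$ consists of the integer vectors which are constant along each maximal increasing run of $u$. A character of it is therefore a choice of one nonzero scalar for each run.
\end{proof}

\end{document}
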